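# How much memory does a stochastic game need? Sharp thresholds for parity and mean payoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer, Mayr, Shirmohammadi and Wojtczak showed that parity objectives in countable MDPs require infinite memory. It later emerged that a clock and one bit suffice there, as they do in concurrent Büchi games and in the Big Match. We determine how much memory two-player stochastic games need besides a clock. Allow $f(t)$ memory states at stage $t$.

- In countable parity games, $f$ suffices exactly when $\sum_t 1/f(t)<\infty$.
- If the opponent has finite action sets, $f$ suffices exactly when it is unbounded.
- In finite mean-payoff games, the required order of growth is $\log\log t$.

The last result gives a negative answer to the question of Hansen, Ibsen-Jensen and Neyman whether a clock and finite memory suffice in every finite stochastic game.

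## 1. Setting and results

### Games and memory

A *game* has a countable state set $S$. At each state $s$, Max and Min have nonempty countable action sets $A(s)$ and $B(s)$, at least one of which is finite. At stage $t=1,2,\dots$ they simultaneously choose actions $a_t,b_t$, and $s_{t+1}$ is drawn from $p(\cdot\mid s_t,a_t,b_t)$. Both see all past states and actions and may randomize. A game is *turn-based* if at each state some player has only one action. It is *finite* if $S$ and all action sets are finite.

Throughout, $f$ is a nondecreasing function from positive integers to positive integers. An **$f$-strategy** of Max keeps a memory $m_t$ with at most $f(t)$ possible values. It draws $a_t$ from a law depending on $(t,m_t,s_t)$, and $m_{t+1}$ from a law depending on $(t,m_t,s_t,a_t,b_t,s_{t+1})$. Bounded $f$ is thus the usual model of a clock (step counter) plus finite memory.

The memory is *public* if Min sees it, and *private* otherwise. All our upper bounds hold with public memory. All our lower bounds hold even for private memory.

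**Parity.** States have colours from a finite set of integers. Max wins if the largest colour seen infinitely often is even. Put
$$\mathrm{val}(s)=\inf_\tau\sup_\sigma \Pr_{s,\sigma,\tau}(\text{Max wins}).$$
A strategy is $\varepsilon$-optimal from $s_1$ if it wins with probability at least $\mathrm{val}(s_1)-\varepsilon$ against every $\tau$. We say that $f$ *suffices* for a class of games if $\varepsilon$-optimal $f$-strategies exist for every game in the class, every initial state and every $\varepsilon>0$.

**Mean payoff.** The game is finite and has rewards $r_t=r(s_t,a_t,b_t)\in[0,1]$. Let $\bar r_n$ be the average of the first $n$ rewards, $v_\lambda$ the $\lambda$-discounted value, and $v=\lim_{\lambda\to0}v_\lambda$. A strategy is $\varepsilon$-optimal if there is $n_0$ such that, against every $\tau$,
$$\mathbb E\,\bar r_n\ge v(s_1)-\varepsilon\quad(n\ge n_0),\qquad \mathbb E\liminf_n\bar r_n\ge v(s_1)-\varepsilon .$$
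Mertens and Neyman [5] proved that such strategies exist.

### Best previous results

The following is the state of the art as I know it. References are cited from memory.

*Parity.* Finite memory fails in countable MDPs [1], but a clock and one bit suffice [2]. A clock and one bit also suffice for Büchi objectives in countable concurrent games with finite action sets [3]. If Min may have infinitely many actions, a clock and finite memory fail even for turn-based reachability [4]. I know of no matching upper bound there, and of no bound on memory growth for general countable stochastic parity games.

*Mean payoff.* The strategies of [5] use $O(t)$ memory states. Hansen, Ibsen-Jensen and Neyman showed that a clock and finite private memory suffice in the Big Match and in all absorbing games [6]. For general finite games they obtained $O(\log t)$ public memory states, and showed that bounded *public* memory fails [7]. They left open whether a clock and bounded *private* memory always suffice.

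### New results

**Theorem 1 (parity).**

**(a)** For games in which Min's action sets are finite, $f$ suffices if and only if $f$ is unbounded.

**(b)** For all games, and likewise for all turn-based games, $f$ suffices if and only if $\sum_t1/f(t)<\infty$.

The strategies constructed have deterministic updates, and in turn-based games they also have deterministic actions. When the condition on $f$ fails, there is a game of value 1 in which no $f$-strategy guarantees any positive winning probability. In (a) this is a four-state game with colours $0,1,2$. In (b) it is a turn-based reachability game.

For example, about $t\log^2t$ memory states always suffice, while $t\log t$ do not. The thresholds do not depend on the number of colours. The upper bounds extend to every $\omega$-regular objective: take the product with a deterministic parity automaton with $q$ states, and use $\lfloor f/q\rfloor$, assuming $f(1)\ge q$.

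**Theorem 2 (mean payoff).**

**(a)** In every finite game and for every $0<\varepsilon<1$, Max has an $\varepsilon$-optimal $f$-strategy with $f(t)\le 40\,\varepsilon^{-1}\log\log t$ for all large $t$.

**(b)** There is a game of value $1/2$, with four states and two actions per player, that has the following property. If $f(t)=o(\log\log t)$, then against every $f$-strategy and for every $\varepsilon>0$, Min can ensure
$$\mathbb E\liminf_n\bar r_n\le\liminf_n\mathbb E\,\bar r_n\le\varepsilon .$$

The game in (b) has two nonabsorbing states. By [6], this is the fewest possible.

## 2. Parity: the upper bounds

For $u:S\to[0,1]$ define
$$Pu(s)=\sup_x\inf_b\sum_{a,s'}x(a)\,p(s'\mid s,a,b)\,u(s'),$$
where $x$ ranges over Max's mixed actions. One action set at $s$ is finite, so the minimax theorem applies: for every $\delta>0$, Min has a mixed action holding the expectation of $u(s')$ to at most $Pu(s)+\delta$.

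We use positional determinacy [9]: in a non-stochastic turn-based parity game with finitely many colours, on any graph without dead ends, every vertex is won by one of the players, and each player has a positional strategy that wins from all of that player's winning vertices.

The next lemma applies this to a variant of Martin's auxiliary game [8]. Think of $c$ as a winning probability that Max has promised.

**Lemma 3.** For all $s\in S$ and $c\in(0,1)$ one can choose a function $u_{s,c}:S\to[0,1)$ and a mixed action $x_{s,c}$ such that:

1. Under $x_{s,c}$ and any action of Min at $s$, we have $\mathbb E\,u_{s,c}(s')\ge c$.
2. If $0<c_1<\mathrm{val}(s_1)$ and $0<c_{t+1}\le u_{s_t,c_t}(s_{t+1})$ for all $t$, then $s_1s_2\cdots$ satisfies the parity condition.
3. If $B(s)$ is finite, then $u_{s,c}$ has finite support.

In a turn-based game, $x_{s,c}$ can be chosen pure.

*Proof.* Consider the following non-stochastic game. At $(s,c)$, player I chooses $u:S\to[0,1)$ with $Pu(s)>c$. If $B(s)$ is finite, $u$ must have finite support. Player II then chooses the next vertex $(s',c')$, subject to $0<c'\le u(s')$. Both steps carry the colour of $s$, and I has the parity objective.

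We first observe:

$(*)$ If $w:S\to[0,1]$ satisfies $Pw(s)>c$, then some legal $u$ satisfies $u(s')<w(s')$ wherever $u(s')>0$.

Indeed, take $\max(w-\delta,0)$ for small $\delta>0$. If $B(s)$ is finite, fix a mixed action witnessing the strict inequality and restrict this function to a sufficiently large finite set.

Taking $w\equiv1$ shows that I always has a move. Player II always has one because $Pu(s)>0$.

Suppose that II wins from $(s_1,c_1)$, and fix a positional winning strategy. We show that $\mathrm{val}(s_1)\le c_1$. Call $(s',c')$ a *reply* at $(s,c)$ if this strategy answers some legal $u$ with it. Let $w_{s,c}(s')$ be the infimum of $c'$ over replies $(s',c')$, with $\inf\emptyset=1$. Then $Pw_{s,c}(s)\le c$. Otherwise the reply to the move given by $(*)$ would lie below this infimum.

Fix $\delta>0$. In the stochastic game, Min maintains a pair $(s_t,c_t)$. She plays so that the expectation of $w_{s_t,c_t}(s_{t+1})$ is at most $c_t+\delta2^{-t}$. After seeing $s_{t+1}$, she selects a reply $(s_{t+1},c_{t+1})$ with
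$$c_{t+1}\le w_{s_t,c_t}(s_{t+1})+\delta2^{-t}.$$
If no reply has first component $s_{t+1}$, she gives up and sets $c_{t+1}=c_{t+2}=\dots=1$.

We have $\mathbb Ec_t\le c_1+2\delta$ for all $t$, so she gives up with probability at most $c_1+2\delta$. If she never gives up, the pairs follow II's winning strategy and Max loses. Hence $\mathrm{val}(s_1)\le c_1$.

Thus I has a single positional strategy $(s,c)\mapsto u_{s,c}$ that wins whenever $c<\mathrm{val}(s)$. Let $x_{s,c}$ witness $Pu_{s,c}(s)>c$. In a turn-based game a pure witness exists. ∎

### Sufficiency in Theorem 1(b)

Choose $T\ge2$ with $\sum_{t\ge T}1/f(t)\le\varepsilon$.

We have $\mathrm{val}\le P\,\mathrm{val}$, because Min can play nearly optimally for one step and then nearly optimally from the next state. So Max can play until stage $T$ without memory, losing at most $\varepsilon/T$ of expected value per stage. In turn-based games pure actions achieve this.

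From stage $T$ on, his memory is a number
$$c_t\in\{0,\,1/f(t),\,\dots,\,(f(t)-1)/f(t)\}.$$
Let $c_T$ be the largest such number strictly below $\mathrm{val}(s_T)$, or $0$ if there is none. While $c_t>0$, he plays $x_{s_t,c_t}$ and obtains $c_{t+1}$ by rounding $u_{s_t,c_t}(s_{t+1})$ down to the grid of stage $t+1$. Once $c_t=0$, it stays $0$.

By Lemma 3(1), $\mathbb Ec_t\ge\mathrm{val}(s_1)-2\varepsilon$ for all $t\ge T$. The events $\{c_t>0\}$ decrease, so their intersection has probability at least $\mathrm{val}(s_1)-2\varepsilon$. On that intersection Max wins, by Lemma 3(2). ∎

### Sufficiency in Theorem 1(a)

Suppose there are $q$ colours. Choose $1<t_1<t_2<\cdots$ with $f(t_k)\ge q^k$, and call $[t_k,t_{k+1})$ the $k$-th block.

The *summary* of a sequence $s_1\cdots s_t$ lists, for each block begun so far, the largest colour seen in that block. At stage $t$ there are at most $f(t)$ summaries. The next summary is determined by $t$, the current summary and $s_{t+1}$. Max's memory will be the summary.

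Fix $0<c<\mathrm{val}(s_1)$; if the value is 0 there is nothing to prove. On finite state sequences starting at $s_1$, define $d(s_1)=c$ and, for $h$ ending in $s$,
$$d(hs')=\begin{cases}u_{s,d(h)}(s')&\text{if }d(h)>0,\\0&\text{otherwise.}\end{cases}$$
By Lemma 3, $\mathcal T=\{h:d(h)>0\}$ is a finitely branching tree whose infinite branches all satisfy parity.

Let $D_t(m,s)$ be the maximum of $d(h)$ over sequences of length $t$ that have summary $m$ and end in $s$, or $0$ if there are none. The maximum exists because each level of $\mathcal T$ is finite. Max plays $x_{s,D_t(m,s)}$ if $D_t(m,s)>0$, and any fixed action otherwise.

Suppose $h$ attains a positive maximum, and the next state and summary are $s'$ and $m'$. Then $hs'$ has summary $m'$, so
$$D_{t+1}(m',s')\ge d(hs')=u_{s,D_t(m,s)}(s').$$
Thus $D_t(m_t,s_t)$ is a $[0,1]$-valued submartingale starting at $c$. Its limit is therefore positive with probability at least $c$.

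Fix a play on which the limit is positive. Consider the nodes of $\mathcal T$ whose completed blocks have the same maximal colours as the corresponding blocks of this play. They form an infinite subtree. By König's lemma it has an infinite branch, which satisfies parity and has the same block maxima as the play.

The largest colour seen infinitely often is the limsup of the block maxima. Hence the play also satisfies parity, and Max wins with probability at least $c$. ∎

## 3. Necessity in Theorem 1(a)

We take the repeated hide-or-run game (see [10]) and let Min delay between rounds. Using delays to devalue a clock is a familiar device; compare [4].

The states $w,s,g,\bot$ have colours $0,1,2,1$, respectively, and play starts at $w$. At $w$, Min chooses whether to stay or move to $s$. State $g$ leads to $w$, and $\bot$ is absorbing. At $s$ the transitions are:

| Max \ Min | hold | throw |
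|---|---|---|
| **hide** | $w$ | $g$ |
| **run** | $g$ | $\bot$ |

**The value is 1.** After $k$ visits to $g$, let Max run with probability $\varepsilon2^{-k-1}$. There is at most one throw for each $k$, so $\bot$ is reached with probability at most $\varepsilon$. Almost every other play visits $g$ infinitely often or eventually stays at $w$.

**Bounded memory guarantees nothing.** Fix a strategy with $M$ memory states and $\varepsilon>0$. For $t'\ge t+3$, a *round from $t$ to $t'$* goes as follows. Min leaves $w$ at stage $t$, plays an action $b$ at $s$, and on returning to $w$ stays there until stage $t'$.

Let $Q_{t,t'}(a,m'\mid m,b)$ be the probability that Max plays $a$ at $s$ and has memory $m'$ at stage $t'$, given memory $m$ at stage $t$. The marginal law of $a$ does not depend on $b$. These kernels lie in a compact set. We measure their distance by total variation, maximized over $(m,b)$.

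For each $i\ge1$, partition this compact set into finitely many pieces of diameter at most $\varepsilon2^{-i}$. Ramsey's theorem gives infinite sets $H_1\supseteq H_2\supseteq\cdots$ of positive multiples of 3 such that all pairs from $H_i$ have their kernels in one piece of the $i$-th partition.

Choose increasing $t_i\in H_i$. The kernels $Q_{t_i,t_{i+1}}$ converge to a kernel $Q$, and the $i$-th is within $\varepsilon2^{-i}$ of $Q$. Min plays her rounds from $t_i$ to $t_{i+1}$. By coupling, we may assume that every round has kernel $Q$, at a total error of at most $\varepsilon$.

If Min chooses $b$ by a fair coin in each round, we obtain a finite Markov chain on the memory states together with $\bot$. Let $Z$ be the set of memory states from which $\bot$ is unreachable. This set is closed under both actions of Min. In $Z$, Max never runs, since a run could meet a throw.

The chain almost surely enters $Z\cup\{\bot\}$. Choose $N$ so that it does so within $N$ rounds with probability at least $1-\varepsilon$. Min uses coins for $N$ rounds and holds in every later round. From $Z$, the play then sees $s$ infinitely often and never sees $g$. So Max wins with probability at most $2\varepsilon$. ∎

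## 4. Necessity in Theorem 1(b)

Assume $\sum1/f(t)=\infty$ and put $F(t)=f(2t)$. By monotonicity, $\sum1/F(t)=\infty$. Partition the positive integers into consecutive intervals $E_1,E_2,\dots$ with
$$1\le\sum_{t\in E_k}1/F(t)\le2 .$$
Let $\xi_t$ be independent centred Gaussians, with variance $1/(k^2F(t))$ for $t\in E_k$. Their total variance is less than 4.

We first show that a walk with these increments cannot stay in $[0,1]$ while being rounded down to $F(t)$ values at each step. We then build a game in which Max must do exactly that.

### A rounding lemma

A *tracking process* starts from some $z_{t_0}\in[0,1]$. At each step $t>t_0$ it forms $y_t=z_{t-1}+\xi_t$, with $\xi_t$ independent of the past. It then draws $z_t\in[0,1]$ from a law that has a median in $G_t$, where $G_t$ is a nonrandom set of at most $F(t)$ points. The choice of this law may depend on $y_t$, the past and further randomness.

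**Lemma 4.** For all $t_0$ and $\delta>0$ there is $t_1>t_0$ such that every tracking process run up to step $t_1$ satisfies
$$\Pr(z_t\le y_t\text{ for all }t_0<t\le t_1)\le\delta .$$

*Proof.* Put $\eta=10^{-4}$ and $c=10^{-5}$. We claim that for each interval $E_k$ lying after $t_0$, conditionally on the past before it,
$$\Pr\Big(\sum_{t\in E_k}|z_t-y_t|\ge c/k\Big)\ge\frac1{10}.\tag{1}$$
The argument is an occupation estimate in the style of Krylov.

Multiply all positions by $k$ and renumber the steps of $E_k$ as $1,\dots,n$. Step $t$ now has a variance $p_t$ with $|G_t|\le1/p_t$, and $1\le\sum p_t\le2$. The set
$$B_t=\{y:\operatorname{dist}(y,G_t)<\eta p_t\}$$
has Lebesgue measure at most $2\eta$. Define
$$U_t(x)=\sum_{u=t+1}^n p_u\Pr(x+\xi_{t+1}+\dots+\xi_u\in B_u).$$

A Gaussian density of variance $s\le2$ and its derivative both have $L^2$ norm at most $s^{-3/4}$. By Cauchy–Schwarz, both the supremum and the Lipschitz constant of $U_t$ are at most
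$$\sqrt{2\eta}\sum_{u>t}p_u(p_{t+1}+\dots+p_u)^{-3/4}\le\sqrt{2\eta}\int_0^2s^{-3/4}\,ds<0.1 .$$

Let $\zeta$ be the first $t$ with $\sum_{u\le t}|z_u-y_u|\ge c$, or $n$ if there is none. Let $\mathcal A$ be the event that there is none. The event $\{t\le\zeta\}$ is determined before step $t$, and
$$U_{t-1}(z_{t-1})=\mathbb E\big[p_t\mathbf 1_{B_t}(y_t)+U_t(y_t)\mid\text{past}\big].$$
Summing up to $\zeta$ gives
$$\mathbb E\sum_{t\le\zeta}p_t\mathbf 1_{B_t}(y_t)=\mathbb E\Big[U_0(z_0)-U_\zeta(y_\zeta)+\sum_{1\le t<\zeta}\big(U_t(z_t)-U_t(y_t)\big)\Big]\le0.2 .$$

If $y_t\notin B_t$, the median condition gives $|z_t-y_t|\ge\eta p_t$ with conditional probability at least $1/2$. Therefore
$$\mathbb E\sum_{t\le\zeta}p_t\mathbf 1_{\{y_t\notin B_t\}}\le2\,\mathbb E\sum_{t\le\zeta}p_t\mathbf 1_{\{|z_t-y_t|\ge\eta p_t\}}\le\frac{2c}{\eta}+4(1-\Pr\mathcal A).$$
Here the middle sum is at most $c/\eta$ on $\mathcal A$, and at most 2 otherwise.

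On $\mathcal A$ we have $\sum_{t\le\zeta}p_t\ge1$. Adding the two estimates yields $\Pr\mathcal A\le0.4+4(1-\Pr\mathcal A)$. Thus $\Pr\mathcal A\le0.88$, which proves (1).

Return to the original scale and put $R=\sum_{t_0<t\le t_1}|z_t-y_t|$. By (1), $R$ stochastically dominates $\sum_k c\beta_k/k$. Here the $\beta_k$ are independent Bernoulli$(1/10)$ variables, and $k$ ranges over the intervals $E_k\subseteq(t_0,t_1]$. So $R\to\infty$ in probability as $t_1\to\infty$, uniformly over tracking processes.

On the event in the lemma, however, the sum telescopes:
$$R=z_{t_0}-z_{t_1}+\sum_{t_0<t\le t_1}\xi_t\le1+\sum_{t_0<t\le t_1}\xi_t .$$
By Chebyshev's inequality, that event has probability at most $\Pr(R\le1+L)+4/L^2$ for every $L>0$. Choose $L$ large, and then $t_1$ large. ∎

### The game

Round $t$ occupies stages $2t-1$ and $2t$. It starts at a state $(t,\rho,j)$, where the *rank* $\rho$ is a nonnegative integer and $0\le j\le2^t$. The initial state is $(1,0,0)$.

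States with $j>\rho$ are absorbing targets of colour 2. All other states have colour 1. If $j\le\rho$, the round proceeds as follows.

1. Min chooses a set $X$ of $2^t$ nonnegative integers, at least $j$ of them smaller than $\rho$. The state becomes $(t,X)$, which records neither $\rho$ nor $j$.
2. Max chooses $i\in\{1,\dots,2^t\}$. Put $z_t=i2^{-t}$ and $y_{t+1}=z_t+\xi_{t+1}$. The next state is $(t+1,\rho',j')$. Here $\rho'$ is the $i$-th smallest element of $X$, and $j'$ is $\lfloor2^{t+1}y_{t+1}\rfloor$ truncated to $[0,2^{t+1}]$.

This is a countable turn-based game. The Gaussians only serve to define its transition probabilities.

**The value is 1.** Max chooses $z_T=1/2$ in some round $T\ge3$. Afterwards he chooses $i=j$ whenever $j\ge1$.

By Kolmogorov's inequality, with probability tending to 1 as $T\to\infty$, all partial sums of $\xi_{T+1},\xi_{T+2},\dots$ lie in $[-1/8,1/8]$. The rounding errors total at most $2^{-T}\le1/8$. On this event $z_t$ stays in $[1/4,5/8]$, so $j\ge1$ in every later round and the rank strictly decreases. That cannot continue forever, so a target is reached.

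### Defeating an $f$-strategy

Fix an $f$-strategy and $\varepsilon>0$. At state $(t,X)$, each of Max's at most $F(t)$ memory states determines a law for $z_t$. Label $X$ by the set of smallest medians of these laws. For each $t$ there are only finitely many labels.

Ramsey's theorem gives infinite sets $H_1\supseteq H_2\supseteq\cdots$ such that all $2^t$-element subsets of $H_t$ have the same label $G_t$. Choose $h_1<h_2<\cdots$ with $h_n\in H_n$, and call $n$ the *index* of $h_n$. As long as Min uses only indices at least $t$ in each round $t$, the sequence $(z_t)$ is a tracking process.

Let $\theta(t)$ be the time $t_1$ given by Lemma 4 for $t_0=t$ and $\delta=\varepsilon2^{-t}$. We may take $\theta$ increasing. Put $L(t)=\theta(t)+2^{\theta(t)+1}$.

In round 1, Min chooses two elements of index at least $L(1)$. At a later state $(t,h_n,j)$ with $n\ge t+2^t$, she chooses the $j$ elements $h_{n-j},\dots,h_{n-1}$, together with $2^t-j$ elements of index at least $\max(n,L(t))$. If this rule ever fails to apply, she plays arbitrarily from then on.

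Call round $t$ a *reset* if Max chooses $i>j$. Round 1 is a reset. A reset in round $t$ makes the index of the rank at least $L(t)$. Any other round $u$ lowers the index by at most $2^u$.

Hence, after a reset in round $t$, the index at the start of each round $u\in(t,\theta(t)]$ is at least
$$L(t)-2^u\ge u+2^u .$$
Throughout these rounds Min's rule applies and no target is reached.

By Lemma 4, with conditional probability at least $1-\varepsilon2^{-t}$, one of these rounds has $z_u>y_u$. Such a round is a reset, because $1\le i\le j$ implies $z_u\le y_u$.

By a union bound over $t$, with probability at least $1-\varepsilon$ every reset is followed in time by another one. In that case no target is ever reached. This completes the proof of Theorem 1. ∎

## 5. Mean payoff: the lower bound

We use a game that, as I recall, goes back to Bewley and Kohlberg. It has states $L$ and $H$, with rewards 0 and 1, and absorbing copies $L^*$ and $H^*$ with the same rewards. At $L$ and $H$, each player chooses *wait* or *press*.

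- If neither presses, the state is unchanged.
- If exactly one presses, the state switches between $L$ and $H$.
- If both press, play moves to the absorbing copy of the current state.

The discounted values are the unique solution of Shapley's equations [11]. They are
$$b=v_\lambda(H)=\frac1{2-\sqrt\lambda},\qquad a=v_\lambda(L)=1-b=(1-\sqrt\lambda)\,b .$$
Indeed, the matrix $\begin{pmatrix}a&b\\b&0\end{pmatrix}$ has value $b^2/(2b-a)$, and $a=(1-\lambda)b^2/(2b-a)$. The equation at $H$ follows by symmetry. So $v(L)=v(H)=1/2$.

The idea is that Min selects a time scale that Max can rarely produce as a waiting time. If he leaves $L$ much faster than this scale, she traps him in $L^*$. If he leaves much more slowly, he spends most of his time in $L$.

Fix an $f$-strategy of Max.

**Lemma 5.** Let $K\ge2$ be an integer. Let $I$ be an interval of $n$ stages on which $f\le M$. Put $J=K^2M$, and assume $K^{2J}\lceil\sqrt n\rceil\le n$. Then there are a weight $w\in[K^{-4J},1]$ and a way for Min to play during $I$ such that, however she played earlier,
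$$\max(G,\;wR)\le\frac{4D+7w}{K}.\tag{2}$$
Here $D$ and $G$ are the probabilities that a move made during $I$ causes absorption in $L^*$ and in $H^*$, respectively. The number $R$ is the expected fraction of $I$ spent in $H$.

*Proof.* **Choosing the scale.** Suppose the state at stage $t$ is $L$, Max has memory $m$, and Min waits forever. Let $\mu_{t,m}$ be the law of the delay until Max first presses. It is a law on $\{0,1,\dots,\infty\}$.

Put $g_j=\lceil\sqrt n\rceil K^{2j}$. The $J$ intervals $[g_j,K^2g_j)$, for $0\le j<J$, are disjoint. Hence some $g=g_j$ satisfies
$$\sum_{t\in I}\sum_m\mu_{t,m}\big([g,K^2g)\big)\le\frac{nM}{J}=\frac n{K^2}.\tag{3}$$
Set $w=n/(Kg)^2$. Since $n\le\lceil\sqrt n\rceil^2\le K^2n$, we have $K^{-4J}\le w\le1$. The hypothesis gives $K^2g\le n$.

**Min's play.** A *visit* is a maximal run of stages of $I$ spent in the same nonabsorbing state. Its first stage has offset 0. At the start of each visit, Min privately makes a fresh plan for that visit.

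- At $H$, she plans to press at a uniformly random offset in $\{0,\dots,Kg-1\}$.
- At $L$, she tosses a fair coin. On heads, she plans to press at a uniformly random offset in $\{0,\dots,2g-1\}$. On tails, the visit is *passive* and she never presses.

**Counting passive visits.** At most one passive visit is cut off by the end of $I$. Every other one ends with Max pressing at some offset $d$. There are three cases.

*Short visits: $d<2g$.* Condition on a visit to $L$ starting at stage $t$ with memory $m$, and let $t+d\in I$. The visit is passive and ends with a press at offset $d$ with probability $\frac12\mu_{t,m}(d)$. It ends in absorption at offset $d$ with probability $\frac12\cdot\frac1{2g}\mu_{t,m}(d)$. Summing over visits and offsets, the expected number of short passive visits is $2gD$.

*Long visits: $d\ge K^2g$.* Visits are disjoint, so there are at most $n/(K^2g)$ of these.

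*Medium visits: $2g\le d<K^2g$.* Mark a stage $t$ if it belongs to a passive visit that Max ends by pressing after a further delay in $[g,K^2g)$. The first $g$ stages of each medium passive visit are marked.

Condition on the past at stage $t$, including Max's memory $m_t$ and Min's plan. The probability that $t$ is marked is then at most $\mu_{t,m_t}([g,K^2g))$. By (3), the expected number of marked stages is at most $n/K^2$. So the expected number of medium passive visits is at most $n/(K^2g)$.

**Conclusion.** The expected number of visits to $L$ is twice the expected number of passive visits. Visits to $L$ and $H$ alternate. Thus the expected number $V$ of visits to $H$ satisfies
$$V\le1+2\Big(1+2gD+\frac{2n}{K^2g}\Big)\le4gD+\frac{7n}{K^2g}.$$

A visit to $H$ lasts at most $Kg$ stages. It ends in absorption with conditional probability at most $1/(Kg)$, because Max's first press must coincide with Min's hidden uniform offset. Hence $nR\le KgV$ and $G\le V/(Kg)$. Both $wR$ and $G$ are therefore at most
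$$\frac V{Kg}\le\frac{4D+7w}K.\qquad∎$$

### Proof of Theorem 2(b)

Fix $K\ge2$ and consider the intervals $I_k=(K^{k-1},K^k]$. On $I_k$ we can take $M=f(K^k)=o(\log k)$. For large $k$ this gives $K^{4J}\le k$. Since $|I_k|\ge2^{k-1}$, Lemma 5 applies for all large $k$, and its weight satisfies
$$1/k\le w_k\le1 .$$

The harmonic series diverges. So after any given stage there is a finite run of consecutive intervals $I_k$ of total weight between 1 and 2. Call it a *$K$-phase*, and let Min play in each of its intervals as in Lemma 5.

Absorption happens at most once, so $\sum_kD_k\le1$. Summing (2) over the phase gives
$$\sum_kG_k\le\frac{18}K,\qquad\sum_kw_kR_k\le\frac{18}K .$$
In particular, some $k$ in the phase has $R_k\le18/K$. The stages before $I_k$ form a fraction $1/K$ of the first $K^k$ stages. So the expected fraction of the first $K^k$ stages spent in $H$ is at most $19/K$.

Now choose integers $K_i\ge2$ with $\sum_i18/K_i\le\varepsilon$. Min plays a $K_1$-phase, later a $K_2$-phase, and so on. Outside the phases she waits, so no absorption occurs there.

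The probability of ever reaching $H^*$ is at most $\varepsilon$. The $i$-th phase supplies a horizon $n_i$ with
$$\mathbb E\,\bar r_{n_i}\le\varepsilon+19/K_i .$$
Both $n_i$ and $K_i$ tend to infinity, so $\liminf_n\mathbb E\bar r_n\le\varepsilon$. Fatou's lemma gives the remaining inequality. ∎

## 6. Mean payoff: the upper bound

We follow Mertens and Neyman [5] in adjusting a discount rate during play, and [7] in using random jumps on a geometric grid. The new point is that the rate can be confined to a moving window, from about $1/(t\log^2t)$ to about $(\log t)/t$. This window contains only $O(\log\log t)$ grid points.

We use two classical facts about finite games.

- **Shapley [11].** For each $\lambda\in(0,1)$ and state $s$, Max has a mixed action $x_\lambda(s)$ such that, against every action of Min,
$$\mathbb E[\lambda r+(1-\lambda)v_\lambda(s')]\ge v_\lambda(s).\tag{4}$$
- **Bewley and Kohlberg [12].** For some positive integer $N$, every $v_\lambda(s)$ is a convergent power series in $\lambda^{1/N}$ for small $\lambda$.

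Fix $0<\varepsilon\le1/3$. Put
$$\gamma=\frac1{2N},\qquad\varphi(\lambda)=\lambda^\gamma,\qquad\psi(\lambda)=\frac{\gamma}{1-\gamma}\lambda^{\gamma-1},$$
so that $\psi'(\lambda)=-\varphi'(\lambda)/\lambda$. The derivative of $v_\lambda$ is $o(\varphi'(\lambda))$ as $\lambda\to0$. Writing $v_0=v$, there is therefore $\lambda_0\in(0,1)$ with
$$\|v_\lambda-v_\mu\|_\infty\le\varepsilon|\varphi(\lambda)-\varphi(\mu)|\qquad(0\le\lambda,\mu\le\lambda_0).\tag{5}$$

### The strategy

For a large constant $T\ge3$, let
$$\Lambda_t=\frac{\log(t+T)}{t+T},\qquad\ell_t=\frac1{(t+T)\log^2(t+T)},\qquad k_t=\Big\lceil\frac{3\log\log(t+T)}{\log(1+\varepsilon)}\Big\rceil .$$
The memory is $m_t\in\{0,\dots,k_t\}$, with $m_1=0$. It encodes the rate $\lambda_t=\Lambda_t(1+\varepsilon)^{-m_t}$. Every rate available at stage $t$ is at least $\ell_t/(1+\varepsilon)$. If $m_t=k_t$, then $\lambda_t\le\ell_t$.

Max plays $x_{\lambda_t}(s_t)$ and then computes
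$$d_t=r_t-v_{\lambda_t}(s_{t+1})+3\varepsilon\in[-1,2].$$
The candidate for the next memory is $m^*=m_t+1$ if $d_t\ge0$, and $m^*=m_t-1$ otherwise.

If $m^*\notin\{0,\dots,k_t\}$, the move is *blocked* and the memory stays the same. Otherwise put $\lambda^*=\Lambda_t(1+\varepsilon)^{-m^*}$. The memory moves to $m^*$ with probability
$$\frac{\lambda_t|d_t|}{|\varphi(\lambda^*)-\varphi(\lambda_t)|},$$
and stays the same with the remaining probability.

This quotient is $O(\lambda_t^{1-\gamma})$. Choose $T$ so large that it is always at most 1, and that
$$\Lambda_1\le\lambda_0,\qquad\varphi(\Lambda_1)\le\varepsilon,\qquad2\sum_t\ell_t\le\varepsilon .$$

Fix any strategy of Min, who may see the memory. Let $\mathcal F_t$ be the history, including memory, at the start of stage $t$. Let $\mathcal G_t$ also include $a_t,b_t,s_{t+1}$. Write $\lambda_t'=\Lambda_t(1+\varepsilon)^{-m_{t+1}}$ for the rate after the memory update but before the clock advances. Then
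$$\frac t{t+1}\,\lambda'_t\le\lambda_{t+1}\le\lambda'_t.\tag{6}$$

### Step 1: the value is preserved

Put $\Phi(\lambda,s)=v_\lambda(s)-\varphi(\lambda)$ and $Y_t=\Phi(\lambda_t,s_t)\in[-1,1]$. We claim that
$$\mathbb E[\Phi(\lambda'_t,s_{t+1})-\Phi(\lambda_t,s_{t+1})\mid\mathcal G_t]\ge\lambda_td_t-2\varepsilon\lambda_t-2\ell_t.\tag{7}$$

If the move is not blocked, the term $-\varphi$ contributes exactly $\lambda_td_t$. By (5), the term $v_\lambda$ contributes at least $-\varepsilon\lambda_t|d_t|$.

If the move is blocked, the left side is 0. Then either $d_t<0$, or $m_t=k_t$ and $\lambda_td_t\le2\ell_t$. So (7) holds in all cases.

By (5), $\Phi$ is nonincreasing in $\lambda$. By (6), advancing the clock therefore cannot decrease it. Also, (4) says that
$$\mathbb E[v_{\lambda_t}(s_{t+1})-v_{\lambda_t}(s_t)+\lambda_td_t\mid\mathcal F_t]\ge3\varepsilon\lambda_t .$$
Combining these facts with (7) gives
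$$\mathbb E[Y_{t+1}-Y_t\mid\mathcal F_t]\ge\varepsilon\lambda_t-2\ell_t .$$

Thus $Y_t+2\sum_{u<t}\ell_u$ is a bounded submartingale, and $Y_t$ converges almost surely to some $Y_\infty$. Since $Y_1\ge v(s_1)-2\varepsilon$, summing gives
$$\mathbb EY_t\ge v(s_1)-3\varepsilon\quad(1\le t\le\infty),\qquad\mathbb E\sum_t\lambda_t\le3/\varepsilon.\tag{8}$$

Let $N_n$ be the number of stages $t\le n$ with $m_t=0$. Then $N_n\le\Lambda_n^{-1}\sum_t\lambda_t$, and $\Lambda_n^{-1}=o(n)$. By (8), $N_n/n\to0$ almost surely, and $\mathbb EN_n/n\to0$ uniformly over Min's strategies.

### Step 2: the rewards follow the value

Put $Z_t=\psi(\lambda_t')-\psi(\lambda_t)$ and $e_t=\mathbb E[Z_t\mid\mathcal G_t]$.

If the move is not blocked, Cauchy's mean value theorem gives $e_t=d_t\lambda_t/\chi$ for some $\chi$ between $\lambda_t$ and $\lambda^*$. If it is blocked, then $Z_t=0$, and either $d_t\ge0$ or $m_t=0$. In all cases,
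$$e_t\le d_t+2\varepsilon+\mathbf 1_{\{m_t=0\}},\qquad\mathbb E[\,|Z_t|\mid\mathcal G_t]\le3 .$$
By (5), $v_{\lambda_t}(s_{t+1})\ge Y_{t+1}-\varepsilon$. The definition of $d_t$ now gives
$$r_t\ge Y_{t+1}+e_t-\mathbf 1_{\{m_t=0\}}-6\varepsilon.\tag{9}$$

Both $\lambda_t$ and $\lambda'_t$ are at least $\ell_t/(1+\varepsilon)$. So there is a constant $C$, independent of Min's strategy, with
$$0\le\psi(\lambda_t),\ \psi(\lambda'_t)\le Ct^{1-\gamma/2}.$$
By (6), $\psi(\lambda_{t+1})-\psi(\lambda_t')\le Ct^{-\gamma/2}$. Telescoping yields the deterministic bound
$$\sum_{t\le n}Z_t\ge-C-C\sum_{t\le n}t^{-\gamma/2}=-o(n).\tag{10}$$

Average (9) and take expectations. Using $\mathbb Ee_t=\mathbb EZ_t$, (8) and (10), we obtain
$$\mathbb E\,\bar r_n\ge v(s_1)-9\varepsilon-o(1),$$
uniformly over Min's strategies.

Finally, $\mathbb EZ_t^2\le3Ct^{1-\gamma/2}$, so $\sum_t\mathbb EZ_t^2/t^2<\infty$. The strong law for martingale differences gives $\frac1n\sum_{t\le n}(Z_t-e_t)\to0$ almost surely. By (9) and (10), $\liminf_n\bar r_n\ge Y_\infty-6\varepsilon$ almost surely. Hence
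$$\mathbb E\liminf_n\bar r_n\ge v(s_1)-9\varepsilon .$$

The strategy is therefore $10\varepsilon$-optimal. For large $t$ it uses $k_t+1\le4\varepsilon^{-1}\log\log t$ memory states. Replacing $\varepsilon$ by $\varepsilon/10$ proves Theorem 2(a). ∎

## References

1. S. Kiefer, R. Mayr, M. Shirmohammadi, D. Wojtczak. Parity objectives in countable MDPs. LICS 2017.
2. S. Kiefer, R. Mayr, M. Shirmohammadi, P. Totzke. Büchi objectives in countable MDPs, ICALP 2019; Strategy complexity of parity objectives in countable MDPs, CONCUR 2020.
3. S. Kiefer, R. Mayr, M. Shirmohammadi, P. Totzke. Strategy complexity of Büchi and transience objectives in concurrent stochastic games. EC 2025.
4. S. Kiefer, R. Mayr, M. Shirmohammadi, P. Totzke. Strategy complexity of reachability in countable stochastic 2-player games. *Dynamic Games and Applications*, 2024.
5. J.-F. Mertens, A. Neyman. Stochastic games. *Int. J. Game Theory*, 1981.
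6. K. A. Hansen, R. Ibsen-Jensen, A. Neyman. The Big Match with a clock and a bit of memory, EC 2018; Absorbing games with a clock and two bits of memory, *Games and Economic Behavior*, 2021.
7. K. A. Hansen, R. Ibsen-Jensen, A. Neyman. Stochastic games with limited public memory. Preprint, 2025.
8. D. A. Martin. The determinacy of Blackwell games. *J. Symbolic Logic*, 1998.
9. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy, FOCS 1991; A. W. Mostowski, Games with forbidden positions, 1991; W. Zielonka, Infinite games on finitely coloured graphs with applications to automata on infinite trees, *Theoret. Comput. Sci.*, 1998.
10. L. de Alfaro, T. A. Henzinger. Concurrent omega-regular games. LICS 2000.
11. L. S. Shapley. Stochastic games. *PNAS*, 1953.
12. T. Bewley, E. Kohlberg. The asymptotic theory of stochastic games. *Math. Oper. Res.*, 1976.
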